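\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rs}{rs}

\title{On Maximum Rank Distance Codes\\ at and below the Genericity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
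We study $k$-dimensional linear MRD (maximum rank distance) codes in $\F_{q^m}^n$ with $1<k<n-1$. Known counting arguments produce non-Gabidulin MRD codes only for $m>k(n-k)$. We prove for every $q$, including $q=2$, that such codes exist for all $m\ge k(n-k)-\log_q(n/90)$, and for all $m\ge k(n-k)-\gcd(n,k)+5$ if $\gcd(n,k)\ge4$. We also determine the probability that a random linear code is MRD, up to an error that tends to zero whichever parameters grow.
\end{abstract}

\section{Introduction}

Linear MRD (maximum rank distance) codes in $\F_{q^m}^n$ were constructed for all $k\le n\le m$ by Delsarte \cite{De} and Gabidulin \cite{Ga}. Together with their variants from \cite{KG}, these are known as generalized Gabidulin codes. Neri, Horlemann-Trautmann, Randrianarisoa and Rosenthal \cite{NHRR} proved that for $1<k<n-1$ and large $m$ a random linear code is MRD but not of this type. Their main theorem gives a non-Gabidulin MRD code for every $m\ge M(q,k,n)$, with an explicit bound $M(q,k,n)$ that exceeds $k(n-k)+\log_q\min\{k,n-k\}$.

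Later work has shown that the relevant quantity is
\[
\lambda:=\frac{1}{q^m-1}\binom nk_q .
\]
By Byrne and Ravagnani \cite{BR} and by Gruica, Horlemann, Ravagnani and Willenborg \cite{GHRW}, the probability $P$ of being MRD lies essentially between $1-\lambda$ and $1/(1+\lambda)$. The lower bound is void unless $m\ge k(n-k)+1$, and for $q=2$ unless $m\ge k(n-k)+2$. Li and Yuan \cite{LY} recently obtained MRD codes with prescribed Frobenius intersections, again from a threshold above $k(n-k)$. For smaller $m$ one has the twisted Gabidulin codes. Those of Sheekey \cite{Sh} exist for all $m\ge n$ but need $q\ge3$, and those of Puchinger, Rosenkilde and Sheekey \cite{PRS} need a proper divisor of $m$ that is at least $n$. The binary case is different in nature: for $q=k=2$ and $m=n$ there are only generalized Gabidulin codes \cite{CRZ}. To our knowledge, $k(n-k)+2$ has remained the best general value of $M(2,k,n)$, and the limit of $P$ at $m=k(n-k)$ has been found only for $n=4$, where Cotardo, Ravagnani and Zullo \cite{CRZ} obtain $1/2$ as $q\to\infty$. Related threshold problems are treated in \cite{ABC} for MDS codes, and by Asgarli, Duan, Kaplan and Lai \cite{ADKL} for $\F_q$-linear matrix codes. The latter point out that their arguments do not cover linearity over an extension field.

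Here we pass below $k(n-k)$. Theorem \ref{thm:main} shows that, for every $q$, non-Gabidulin MRD codes exist as soon as
\[
m\ge k(n-k)-\log_q(n/90),\qquad\text{or}\qquad m\ge k(n-k)-\gcd(n,k)+5\ \text{ with }\gcd(n,k)\ge4 .
\]
For binary codes of rate $1/2$ this lowers the bound from $k^2+2$ to $k^2-k+5$. Our codes meet each of their other Galois conjugates in the smallest possible dimension, so for $2<k<n-2$ they also differ from Sheekey's codes. The first bound comes from the estimate $P\approx e^{-\lambda}$, which we prove with a small relative error even when $\lambda$ grows linearly with $n$. For fixed $n$ and $m=k(n-k)$ we show that $P\to\sum_{j=0}^d(-1)^j/j!$ as $q\to\infty$, where $d$ is the degree of the Grassmannian. Together these results give the asymptotic density of linear MRD codes along every sequence of parameters.

Section \ref{sec:pre} fixes the notation and collects the known facts that we use. In Section \ref{sec:geo} we compute the monodromy group of the Schubert problem behind the case $m=k(n-k)$. Section \ref{sec:prob} contains the probability estimates and ends with the existence theorem, whose proof is independent of Section \ref{sec:geo}. Section \ref{sec:con} says what remains open.

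\section{Preliminaries}\label{sec:pre}

Throughout, $q$ is a prime power, $1<k<n-1$ and $m\ge n$. We write
\[
K=\F_{q^m},\quad Q=q^m,\quad a=\min\{k,n-k\},\quad b=\max\{k,n-k\},\quad N=ab,\quad B=\binom nk_q .
\]
Thus $2\le a\le b$, $Q\ge16$ and $\lambda=B/(Q-1)$. All random choices are uniform.

\subsection{Subspaces and Ranks}

The product formula for Gaussian binomials and the inequality $\prod_{i\ge1}(1-2^{-i})^{-1}<3.47$ give, for $0\le r\le t\le n$,
\begin{equation}\label{eq:gauss}
q^{r(n-r)}\le\binom nr_q<3.47\,q^{r(n-r)},\qquad \binom tr_q\le q^{-r(n-t)}\binom nr_q .
\end{equation}

The \emph{rank} $\rk(v)$ of $v\in K^n$ is the dimension of the $\F_q$-span of its entries. If $W$ is a space of vectors or matrices over $\F_q$, then $W_K$ denotes its $K$-span. We have $\rk(v)\le r$ if and only if $v\in W_K$ for some $r$-dimensional $W\subseteq\F_q^n$, and this $W$ is unique if $\rk(v)=r$.

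\begin{lemma}\label{lem:rank}
Let $W\subseteq\F_q^n$ be a subspace and $r\le t\le\dim W$. A random $v\in W_K$ satisfies
\[
\Pr\big(\rk(v)\le r\big)\le\binom tr_qQ^{r-t}.
\]
\end{lemma}
\begin{proof}
Choose $t$ coordinates on which $W$ projects onto $\F_q^t$. The projection of $v$ is uniform in $K^t$ and has rank at most $\rk(v)$. At most $\binom tr_qQ^r$ vectors of $K^t$ have rank at most $r$.
\end{proof}

We also use that the \emph{Moore matrix} $(\beta_j^{q^{i-1}})_{1\le i,j\le r}$ is invertible whenever $\beta_1,\dots,\beta_r\in\bar\F_q$ are linearly independent over $\F_q$.

\subsection{Rank-metric Codes}

A \emph{code} is a $K$-subspace $\C\subseteq K^n$. A code of dimension $k$ is \emph{MRD} if all its non-zero vectors have rank greater than $n-k$. Equivalently, $\C\cap W_K=0$ for every $W\subseteq\F_q^n$ of dimension $n-k$. In particular an MRD code is the row space $\rs[I_k\mid X]$ for a unique $X\in K^{k\times(n-k)}$. As in \cite{NHRR} we choose $X$ at random and put
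\[
P:=\Pr\big(\rs[I_k\mid X]\text{ is an MRD code}\big).
\]
The number of MRD codes is then $PQ^N$, and their proportion among all $k$-dimensional codes is $P\,(1-O(1/Q))$. The dual of an MRD code is MRD \cite{De,Ga}, so $P$ does not change when $k$ is replaced by $n-k$.

We write $(\cdot)^{(s)}$ for the entrywise $q^s$-th power. A \emph{generalized Gabidulin code} is spanned by $v,v^{(s)},\dots,v^{((k-1)s)}$, where $\rk(v)=n$ and $\gcd(s,m)=1$. It satisfies $\dim(\C+\C^{(s)})=k+1$. In Sheekey's $K$-linear twisted codes a multiple of $v^{(ks)}$ is added to the first generator, so they satisfy $\dim(\C+\C^{(s)})\le k+2$. The use of these dimensions to distinguish codes is taken from \cite{HM,NPH}. We ask for the opposite extreme.

\begin{definition}
A $k$-dimensional code $\C$ is \emph{Frobenius-transversal} if
\[
\dim(\C+\C^{(s)})=\min\{2k,n\}=k+a\qquad\text{for all }0<s<m .
\]
\end{definition}

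Such a code is never a generalized Gabidulin code, and for $a\ge3$ it is not one of Sheekey's codes. By row reduction, $\rs[I_k\mid X]$ is Frobenius-transversal if and only if $X^{(s)}-X$ has rank $a$ over $K$ for all $0<s<m$.

\subsection{Points on Algebraic Sets}

\begin{lemma}[Schwartz--Zippel \cite{Sc}]\label{lem:SZ}
Let $f$ be a non-zero polynomial of degree at most $r$ over a field. If its variables are chosen independently at random from a finite subset $S$ of the field, then $\Pr(f=0)\le r/|S|$.
\end{lemma}

\begin{lemma}[Lang--Weil \cite{LW}]\label{lem:LW}
Let $Z\subseteq\mathbb P^r$ be a geometrically irreducible quasi-projective variety defined over $\F_q$. Suppose that over $\bar\F_q$ it is the difference of two closed sets, each defined by at most $c$ forms of degree at most $c$. Then $|Z(\F_q)|=q^{\dim Z}\big(1+O_{r,c}(q^{-1/2})\big)$.
\end{lemma}

This form follows by applying \cite{LW} to the closure and the boundary of $Z$, whose degrees are bounded by B\'ezout's theorem.

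\section{Geometric Results}\label{sec:geo}

In this section $\F$ is an algebraically closed field of any characteristic and $V=\F^n$. Let $\X=\Gr(a,V)\subseteq\mathbb P(\Lambda^aV)$ be the Grassmannian of $a$-dimensional subspaces. It is smooth of dimension $N$, is cut out by quadrics, and has degree
\[
d=N!\prod_{i=0}^{a-1}\frac{i!}{(b+i)!}.
\]
Let $\M=\F^{a\times n}$. For $H\in\M$ the equation $\det(H|_x)=0$ is linear in the Pl\"ucker coordinates of $x\in\X$. For $\bH=(H_1,\dots,H_N)\in\M^N$ let $S(\bH)\subseteq\X$ be the subscheme defined by the equations of $H_1,\dots,H_N$.

Our aim is to show that the monodromy group of this family is the symmetric group. Over $\mathbb C$, Sottile and White \cite{SW} proved that it contains the alternating group. We need the exact group in every characteristic, and follow the strategy of Harris \cite{Ha}: we prove double transitivity and exhibit a transposition.

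For a finite subscheme $\zeta\subseteq\X$ let $\M_\zeta$ be the set of all $H$ whose equation vanishes on $\zeta$. Then $\zeta\subseteq S(\bH)$ if and only if $\bH\in\M_\zeta^N$. A \emph{double point} $(x,\tau)$ is the subscheme of length $2$ given by a point $x$ and a non-zero tangent vector $\tau\in\mathrm{Hom}(x,V/x)$. We regard $\tau$ as a map into a complement of $x$. Double points form a family of dimension $2N-1$, and $\M_{(x,\tau)}$ is defined by
\begin{equation}\label{eq:tangent}
\det A=0,\qquad \mathrm{tr}\big(\mathrm{adj}(A)\,H\tau\big)=0,\qquad\text{where }A=H|_x .
\end{equation}

\begin{lemma}\label{lem:codim}
Let $\zeta=(x,\tau)$ be a double point with $\tau$ injective.
\begin{enumerate}
\item For every subscheme $\xi$ of length $2$, the set $\M_\xi$ has pure codimension $2$ in $\M$.
\item $\M_\zeta$ is irreducible, and $\M_\xi$ has codimension $3$ for every $\xi\supseteq\zeta$ of length $3$.
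\item If $b\ge3$, there is a dense open set $\X'\subseteq\X\setminus\{x\}$ such that $\M_\zeta\cap\M_{\zeta'}$ has codimension at least $4$ for every double point $\zeta'=(x',\tau')$ with $x'\in\X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Every non-zero $\omega\in\Lambda^aV$ gives a non-zero form $\ell_\omega(H)=(\Lambda^aH)(\omega)$ of degree $a$, and $\M_\xi$ is defined by the $\ell_\omega$ with $\omega$ in the linear span of $\xi$. The connected group $\GL_a$, acting on the left, preserves $\ell_\omega$ up to scalars, and hence each of its irreducible factors. Its characters are the powers of the determinant, so each factor has degree divisible by $a$. Thus $\ell_\omega$ is irreducible, and two non-proportional forms of this kind have no common factor.

2. In a suitable basis of $V$, the matrices $A$ and $H\tau$ are disjoint blocks of $H$. The locus $\rk A\le a-2$ has codimension $4$, so it contains no component of $\M_\zeta$. For $\rk A=a-1$ the second equation in \eqref{eq:tangent} is a non-trivial linear condition on $H\tau$. This part of $\M_\zeta$ is therefore a vector bundle over an irreducible variety, and on it the two equations have independent differentials. A generically reduced complete intersection is reduced, so the two forms in \eqref{eq:tangent} generate a prime ideal.

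If $\xi$ were contained in a line, this line would lie on every quadric through $\X$, and hence on $\X$. But tangent vectors to lines on $\X$ have rank $1$, whereas $\tau$ has rank $a\ge2$. So $\xi$ provides a third linearly independent form of degree $a$, which cannot lie in the prime ideal.

3. Let $\X'$ consist of all $x'$ such that $x\cap x'=0$ and, in case $a<b$, $\tau(x)\not\subseteq x+x'$. We may ignore those $H$ for which $H|_x$ or $H|_{x'}$ has rank at most $a-2$. For any other $H\in\M_\zeta\cap\M_{\zeta'}$, let $u\in x$ and $u'\in x'$ span the kernels of these two maps, and let non-zero $\phi,\phi'\in(\F^a)^*$ annihilate their images. Up to scalars, $(u,u',\phi,\phi')$ is a point of $\Pi=(\mathbb P^{a-1})^4$. Viewed as a linear form on $(\F^a)^*\otimes V$, the matrix $H$ vanishes on
\[
T=(\F^a)^*\otimes\langle u,u'\rangle+\phi\otimes x+\phi'\otimes x',\qquad \dim T=4a-2,
\]
and by \eqref{eq:tangent} also on $\phi\otimes\tau u$ and $\phi'\otimes\tau'u'$. Let $\Pi_j\subseteq\Pi$ be the set where these two tensors span a space of dimension $2-j$ modulo $T$. We claim that $\Pi_j$ has codimension at least $j$.

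The two tensors are independent modulo $T$ if $\phi,\phi'$ are independent, $\tau u\notin x+\langle u'\rangle$ and $\tau'u'\notin x'+\langle u\rangle$. Since $a\ge2$, this holds on a dense open set, which settles $j=1$. On $\Pi_2$ we have $\phi\otimes\tau u\in T$. This forces $\tau u\in x+x'$, and in addition either $\langle\phi'\rangle=\langle\phi\rangle$ or $\tau u\in x+\langle u'\rangle$. In the last case $u$ determines $\langle u'\rangle$, as $\tau$ is injective. Hence $\Pi_2$ has codimension at least $a-1$. If $a<b$, then $\tau u\in x+x'$ is a proper condition on $u$, and the codimension is at least $a$. As $b\ge3$, the claim follows.

The matrices $H$ belonging to $\Pi_j$ thus form a set of dimension at most
\[
(4a-4-j)+\dim\M-(4a-j)=\dim\M-4. \qedhere
\]
\end{proof}

Let $\I=\{(x,\bH)\mid x\in S(\bH)\}$, and let $\U\subseteq\M^N$ be the open set where $S(\bH)$ contains no double point. By part 1 of Lemma \ref{lem:codim}, each double point imposes codimension $2N$ on $\bH$. They form a family of dimension $2N-1$, so $\U$ is dense. By the Jacobian criterion and B\'ezout's theorem, the proper map $\I\to\M^N$ is finite \'etale of degree $d$ over $\U$. For $0\le r\le d$ put
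\[
\I_r=\{(x_1,\dots,x_r,\bH)\mid \bH\in\U,\ x_1,\dots,x_r\in S(\bH)\text{ pairwise distinct}\}.
\]
This is an \'etale cover of $\U$, so it has pure dimension $Nan$.

\begin{theorem}\label{thm:mono}
The monodromy group of $\I_1\to\U$ is the symmetric group $S_d$. Equivalently, $\I_r$ is irreducible for all $0\le r\le d$.
\end{theorem}
\begin{proof}
By part 1 of Lemma \ref{lem:codim}, the part of $\I_2$ where $x_1\cap x_2\ne0$ has dimension at most $2N-1+N(an-2)<Nan$, so its complement is dense. The pairs with $x_1\cap x_2=0$ form one orbit of $\GL(V)$. For such a pair, $\M_{\{x_1,x_2\}}$ is a product of two determinantal hypersurfaces and an affine space, hence irreducible. The complement is open in an image of $\GL(V)\times\M_{\{x_1,x_2\}}^N$, so $\I_2$ is irreducible and the group is doubly transitive. For $b=2$ we have $d=2$ and are done. For $b\ge3$ it suffices to find a transposition.

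Fix $\zeta=(x,\tau)$ and $\X'$ as in Lemma \ref{lem:codim}, and consider three families of subschemes containing $\zeta$.
\begin{itemize}
\item Those of length $3$ supported at $x$. If $J$ is the ideal of $\zeta$ in the local ring of $\X$ at $x$, and $\mathfrak m$ the maximal ideal, they correspond to the hyperplanes of $J/\mathfrak mJ$. This family has dimension $N-1$.
\item The unions $\zeta\cup\{x'\}$ with $x'\notin\X'\cup\{x\}$. This family has dimension at most $N-1$.
\item The unions of $\zeta$ and a double point in $\X'$. This family has dimension $2N-1$.
\end{itemize}
By Lemma \ref{lem:codim}, a member of these families imposes on $\bH\in\M_\zeta^N$ codimension at least $N$, $N$ and $2N$, respectively. So for general $\bH\in\M_\zeta^N$ the scheme $S(\bH)$ contains none of them. It then equals $\zeta$ near $x$, by Nakayama's lemma, and its other points are reduced and isolated. By B\'ezout's theorem there are $d-2$ of them. Moreover every $H_i|_x$ has rank $a-1$, so $\I$ is smooth of dimension $Nan$ at $(x,\bH)$.

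Let $\mathcal O$ be the completed local ring of $\M^N$ at $\bH$. Over $\mathcal O$ the scheme $\I$ is finite. It splits into $d-2$ sections and the spectrum of the completed local ring of $\I$ at $(x,\bH)$. The latter ring is regular and of the same dimension as $\mathcal O$, hence a domain that is free of rank $2$ over $\mathcal O$. Over the fraction field of $\mathcal O$ the generic fibre, which is \'etale, thus consists of $d-2$ rational points and two conjugate points. The Galois group of this field acts through a transposition.
\end{proof}

\section{Probability Estimations}\label{sec:prob}

We first estimate $P$. Then we treat random codes with a prescribed symmetry, and finally we show that in both models very few codes fail to be Frobenius-transversal.

\subsection{Probability for MRD codes}

By duality we may assume $k=b$ in this subsection. Choose $H\in K^{a\times n}$ at random and let $D=\{v\in K^n\mid Hv^T=0\}$. A fixed $j$-dimensional subspace lies in $D$ with probability $Q^{-aj}$. Let $P_0$ be the probability that $D$ has no non-zero vector of rank at most $a$. In that event any $a$ columns of $H$ are independent, so $D$ is an MRD code of dimension $b$. Each such code has $|\GL_a(K)|$ parity check matrices, hence
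\begin{equation}\label{eq:models}
P_0=P\prod_{i=1}^a(1-Q^{-i}),\qquad 0\le P-P_0\le\frac{P}{Q-1}.
\end{equation}

Let $\Omega$ be the set of pairs $(W,p)$, where $W\subseteq\F_q^n$ has dimension $a$ and $p$ is a one-dimensional $K$-subspace of $W_K$. We say that $(W,p)$ \emph{lies in} a subspace if $p$ does, and the \emph{span} of a set of pairs is the sum of their second components. Then $|\Omega|\le\lambda Q^a$, and $P_0$ is the probability that no element of $\Omega$ lies in $D$.

We begin with a simple form of the first and second moment bounds of \cite{BR,GHRW}.

\begin{proposition}\label{prop:rough}
We have $1-\lambda\le P\le2/\lambda$.
\end{proposition}
\begin{proof}
The union bound gives $P\ge P_0\ge1-|\Omega|Q^{-a}\ge1-\lambda$. Let $Z$ count the one-dimensional subspaces of $D$ spanned by a vector of rank $a$. It is a sum of pairwise independent indicators, with mean $\lambda\prod_{i=0}^{a-1}(1-q^{i-m})\ge\lambda(1-q^{a-m})\ge3\lambda/4$. Chebyshev's inequality gives $P_0\le4/(3\lambda)$, and \eqref{eq:models} gives $P\le\frac{15}{14}P_0$.
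\end{proof}

To do better we use inclusion--exclusion, restricted to the sets without broken circuits in the sense of Whitney \cite{Wh}. Order $\Omega$ totally. Call $\{\omega_1<\dots<\omega_j\}\subseteq\Omega$ \emph{admissible} if, for every $i$, the least element of $\Omega$ lying in the span of $\omega_i,\dots,\omega_j$ is $\omega_i$. Let $w_j$ be the number of admissible sets of size $j$. Then $w_0=1$ and
\begin{equation}\label{eq:wupper}
w_jQ^{-aj}\le\lambda^j/j! .
\end{equation}
Up to sign, the $w_j$ are the Whitney numbers of a rank-metric lattice \cite{CR,CRZ}. The next lemma is the standard truncated form of Whitney's expansion.

\begin{lemma}\label{lem:sieve}
There is a $\theta\in[0,\lambda^b/b!]$ such that $P_0=\sum_{j<b}(-1)^jw_jQ^{-aj}+(-1)^b\theta$.
\end{lemma}
\begin{proof}
In an admissible set, $\omega_i$ does not lie in the span of $\omega_{i+1},\dots,\omega_j$, because $\omega_i<\omega_{i+1}$. So the span has dimension $j$, and the number $Z_j$ of admissible $j$-sets lying in $D$ has mean $w_jQ^{-aj}$.

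If no element of $\Omega$ lies in $D$, then $\sum_{j<b}(-1)^jZ_j=1$. Otherwise let $\omega_0$ be the least such element. Adding or removing $\omega_0$ preserves admissibility of sets lying in $D$. Thus $Z_j=f_j+f_{j-1}$, where $f_j$ counts the admissible $j$-sets in $D$ without $\omega_0$, and $f_{-1}=0$. In this case $\sum_{j<b}(-1)^jZ_j=(-1)^{b-1}f_{b-1}$ with $0\le f_{b-1}\le Z_b$. Take expectations and use \eqref{eq:wupper}.
\end{proof}

The key step is that \eqref{eq:wupper} is almost an equality for all $j<b$.

\begin{lemma}\label{lem:whitney}
Let $b\ge3$, $\rho=q^{-(a-1)(b-3)}$ and $\eta=(\lambda+2)^2\rho$. For $1\le j<b$,
\[
w_jQ^{-aj}\ge\big(1-(2^j-1)\eta\big)\frac{\lambda^j}{j!}.
\]
\end{lemma}
\begin{proof}
Independently for $l=1,\dots,j$, choose a random $a$-dimensional $W_l\subseteq\F_q^n$ and a random $v_l\in(W_l)_K$. Call the outcome \emph{good} if every $v_l$ has rank $a$, and every $K$-linear combination of the $v_l$ with at least two non-zero coefficients has rank greater than $a$. In a good outcome the $v_l$ are linearly independent, and the pairs $(W_l,\langle v_l\rangle)$ are the only elements of $\Omega$ lying in their span. So these pairs form an admissible set. There are $(BQ^a)^j$ outcomes, and each admissible set arises from at most $j!\,(Q-1)^j$ of them. Hence
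\[
w_jQ^{-aj}\ge\Pr(\text{good})\,\lambda^j/j! .
\]

Let $J\subseteq\{1,\dots,j\}$ have size $i\ge1$. If $J=\{l\}$, let $E_J$ be the event $\rk(v_l)<a$. If $i\ge2$, let $E_J$ be the event that some combination with support exactly $J$ has rank at most $a$. It suffices to show that $\Pr(E_J)\le\eta$. We use $1/Q\le\lambda/B$ and $B\ge q^{ab}$ repeatedly.

For $i=1$, Lemma \ref{lem:rank} gives $\Pr(E_J)\le q^a/Q\le\lambda q^{a-ab}\le\lambda\rho$.

For $i\ge2$ let $W_J=\sum_{l\in J}W_l$. Put $t=a+2$ if $i=2$, and $t=a+i+1$ if $i\ge3$. Then $t\le n$. A union bound over the subspaces of dimension $t-1$, together with \eqref{eq:gauss}, gives
\[
\Pr(\dim W_J<t)\le\binom n{t-1}_q\,q^{-ai(n-t+1)}\le4q^{-(ai-t+1)(n-t+1)}\le4\rho .
\]
Indeed, $(ai-t+1)(n-t+1)$ equals $(a-1)(b-1)$ for $i=2$, and for $3\le i\le b-1$ it equals
\[
(ai-a-i)(b-i)\ge(a-1)(i-2)(b-i)\ge(a-1)(b-3).
\]
Now fix the $W_l$ such that $\dim W_J\ge t$. Each combination with support $J$ is uniform in $(W_J)_K$, and up to scalars there are at most $Q^{i-1}$ coefficient vectors. By Lemma \ref{lem:rank}, the conditional probability of $E_J$ is at most $\binom ta_qQ^{i-1+a-t}$. For $i=2$ this is $\binom{a+2}a_q/Q\le\lambda q^{-a(b-2)}\le\lambda\rho$. For $i\ge3$ it is at most $B/Q^2\le\lambda^2/B\le\lambda^2\rho$. In all cases $\Pr(E_J)\le(4+\lambda+\lambda^2)\rho\le\eta$.
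\end{proof}

\begin{theorem}\label{thm:poisson}
If $b\ge3$, then
\[
\big|P-e^{-\lambda}\big|\le\frac{\lambda^b}{b!}+(\lambda+2)^2e^{2\lambda}q^{-(a-1)(b-3)} .
\]
In particular, with absolute implied constants, $P=e^{-\lambda}\big(1+O(0.92^b)\big)$ for $\lambda\le b/5$, and $P=e^{-\lambda}+O(1/n)$ for all $\lambda$.
\end{theorem}
\begin{proof}
Taylor's formula gives $e^{-\lambda}=\sum_{j<b}(-\lambda)^j/j!+(-1)^b\theta'$ with $\theta'\in[0,\lambda^b/b!]$. By \eqref{eq:wupper} and Lemmas \ref{lem:sieve} and \ref{lem:whitney},
\[
|P_0-e^{-\lambda}|\le|\theta-\theta'|+\eta\sum_{j\ge1}\frac{(2\lambda)^j}{j!}\le\frac{\lambda^b}{b!}+\eta(e^{2\lambda}-1).
\]
By \eqref{eq:models} we have $|P-P_0|\le\lambda/B\le\eta$, and the inequality follows.

Let $\lambda\le b/5$. Since $b!\ge(b/e)^b$, the relative error is at most $(e^{6/5}/5)^b+8(b/5+2)^2(e^{3/5}/2)^b$, and both bases are below $0.92$. For $\lambda>b/5$, both $e^{-\lambda}$ and, by Proposition \ref{prop:rough}, $P$ are at most $10/b\le20/n$.
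\end{proof}

If $n$ stays fixed and $m=N$, then $\lambda\to1$ as $q\to\infty$. The limit of $P$ is in this case a rational number close to $1/e$. The passage from monodromy to such a limit follows the pattern of \cite{En,ADKL}.

\begin{theorem}\label{thm:critical}
Let $m=k(n-k)$. Then
\[
P=\sum_{r=0}^d\frac{(-1)^r}{r!}+O_n(q^{-1/2}).
\]
\end{theorem}
\begin{proof}
We use Section \ref{sec:geo} with $\F=\bar\F_q$. For a basis $\beta_1,\dots,\beta_N$ of $K$ over $\F_q$ define
\[
\Psi:\M^N\to\M^N,\qquad \bT=(T_1,\dots,T_N)\mapsto\Big(\sum_j\beta_j^{q^i}T_j\Big)_{0\le i<N}.
\]
This linear map is invertible, because the Moore matrix is. Let $\I_r'$ be the pull-back of $\I_r$ along $\Psi$. Raising coefficients to the $q$-th power permutes the $N$ equations of $S(\Psi\bT)$ cyclically, so $\I_r'$ is defined over $\F_q$. It is geometrically irreducible by Theorem \ref{thm:mono}. The varieties $\I_r$ come from quasi-projective schemes over $\mathbb Z$ that depend only on $a,b,r$, and a linear substitution does not increase degrees. Hence Lemma \ref{lem:LW} yields
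\[
|\I'_r(\F_q)|=Q^{an}\big(1+O_n(q^{-1/2})\big),\qquad0\le r\le d .
\]

The tuples $\bT$ over $\F_q$ correspond bijectively to the matrices $H=\sum_j\beta_jT_j\in K^{a\times n}$. The $\F_q$-points of $S(\Psi\bT)$ are the $a$-dimensional $W\subseteq\F_q^n$ with $\det(H|_{W_K})=0$, since the other equations are conjugate to this one. If $z(\bT)$ is their number, then $P_0=\Pr(z(\bT)=0)$. The case $r=0$ shows that all but a fraction $O_n(q^{-1/2})$ of the tuples lie in $\I_0'=\Psi^{-1}(\U)$. Among these, the number with $z(\bT)=0$ is
\[
\sum_{\bT\in\I_0'(\F_q)}\ \sum_{r=0}^d(-1)^r\binom{z(\bT)}r=\sum_{r=0}^d\frac{(-1)^r}{r!}\,|\I_r'(\F_q)| .
\]
Divide by $Q^{an}$ and use \eqref{eq:models}.
\end{proof}

For $(n,k)=(4,2)$ we recover the limit $1/2$ of \cite{CRZ}. For $(n,k)=(5,2)$ we have $d=5$, and the limit is $11/30$. All ranges of parameters are now covered.

\begin{corollary}\label{cor:all}
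Put $P^*=\sum_{r=0}^d(-\lambda)^r/r!$ if $m=k(n-k)$, and $P^*=e^{-\lambda}$ otherwise. For every $\epsilon>0$, all but finitely many tuples $(q,m,n,k)$ satisfy $|P-P^*|<\epsilon$.
\end{corollary}
\begin{proof}
The degree of $\X$ exceeds its codimension in $\mathbb P(\Lambda^aV)$, so $d\ge\binom nk-N$ tends to infinity with $n$. Also $\lambda<4$ if $m=N$. Hence Theorem \ref{thm:poisson} settles all sufficiently large $n$. Now fix $n$ and $k$ and let $q^m\to\infty$. By \eqref{eq:gauss}, $\lambda$ tends to $0$ along the tuples with $m>N$, to $\infty$ along those with $m<N$, and to $1$ along those with $m=N$. Apply Proposition \ref{prop:rough} in the first two cases and Theorem \ref{thm:critical} in the third.
\end{proof}

\subsection{Probability for MRD codes with symmetry}

If a code has many automorphisms, the MRD criterion has to be checked only once per orbit. Gaborit and Z\'emor \cite{GZ} used this principle to improve the Gilbert--Varshamov bound in the Hamming metric. In our setting the group can be exponentially large in $n$.

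Let $h=\gcd(n,k)$, $g=\gcd(h,m)$ and $L=\F_{q^h}$. Make $\F_q^k$ and $\F_q^{n-k}$, and hence their sum $\F_q^n$, into vector spaces over $L$. Let $\A\subseteq\F_q^{k\times(n-k)}$ be the space of matrices of $L$-linear maps $\F_q^k\to\F_q^{n-k}$. It contains a matrix of rank $a$. For $X\in\A_K$ the code $\C_X=\rs[I_k\mid X]$, which is the graph of $X$, is invariant under the $K$-linear extension of the action of $L$.

\begin{lemma}\label{lem:one}
Let $W\subseteq\F_q^n$ have dimension $n-k$, and let $X\in\A_K$ be random. Then
\[
\Pr(\C_X\cap W_K\ne0)\le\frac g{Q-1}.
\]
\end{lemma}
\begin{proof}
Call $X$ \emph{good} if $\C_X\cap W_K=0$. We first show that a good $X$ exists. Goodness is the non-vanishing of a determinant, which has degree at most $k<Q$ in $X$. By Lemma \ref{lem:SZ} it is enough to find a good $X$ in the $\bar\F_q$-span of $\A$.

Choose an $L$-linear isomorphism $\iota:\F_q^n\to\F_{q^n}$. The maps $w\mapsto\iota(w)^{q^i}$, $0\le i<n$, extend to linear coordinates $y_i$ on $\bar\F_q^n$, and $\alpha\in L$ multiplies $y_i$ by $\alpha^{q^i}$. So the eigenspaces $E_1,\dots,E_h$ of $L$ are the coordinate subspaces given by the residue classes of $i$ modulo $h$. The graphs of the matrices in the $\bar\F_q$-span of $\A$ form a dense open subset of $\prod_j\Gr(k/h,E_j)$. This product contains the subspace $y_0=\dots=y_{n-k-1}=0$, which meets the span of $W$ trivially, because the Moore matrix of a basis of $\iota(W)$ is invertible. Since this is an open condition, some graph satisfies it too.

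The algebra $R=L\otimes_{\F_q}K$ is a product of $g$ fields $R_1,\dots,R_g$, and $\A_K=\mathrm{Hom}_R(K^k,K^{n-k})$. Accordingly $K^k=\bigoplus U_i$, $K^{n-k}=\bigoplus U_i'$ and $X=(X_1,\dots,X_g)$ with $X_i\in\mathrm{Hom}_{R_i}(U_i,U_i')$. The code $\C_X$ is the direct sum of the graphs $\C_i$ of the $X_i$. Start from a good $X$ and replace $X_1,\dots,X_g$, one after the other, by independent random maps. The result is uniform in $\A_K$. It suffices to show that one step turns a good $X$ into a bad one with probability at most $1/(Q-1)$.

Let $X$ be good before step $i$, and put
\[
W'=\Big(W_K\oplus\bigoplus_{j\ne i}\C_j\Big)\cap(U_i\oplus U_i').
\]
This is a complement of $\C_i$ in $U_i\oplus U_i'$, so $|W'|=|U_i'|$. The new $X$ is bad only if the new graph $\C_i$ meets $W'$ non-trivially. A non-zero vector $(u,u')$ lies on this graph with probability $0$ if $u=0$, and $1/|U_i'|$ otherwise. As $W'$ has fewer than $|U_i'|/(Q-1)$ one-dimensional $K$-subspaces, the claim follows.
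\end{proof}

\begin{theorem}\label{thm:sym}
For random $X\in\A_K$,
\[
\Pr(\C_X\text{ is an MRD code})\ge1-\frac g{Q-1}\left(\frac{q-1}{q^h-1}\,B+4hq^{N/2}\right).
\]
\end{theorem}
\begin{proof}
The event $\C_X\cap W_K\ne0$ depends only on the orbit of $W$ under $L^*$. The set $\{\alpha\in L\mid\alpha W\subseteq W\}$ is a field $\F_{q^f}$ with $f\mid h$. If $f=1$, the orbit has size $(q^h-1)/(q-1)$. For each $f\ge2$ there are at most $\binom{n/f}{k/f}_{q^f}<4q^{N/2}$ such spaces $W$, by \eqref{eq:gauss}. So the expression in brackets bounds the number of orbits. Apply Lemma \ref{lem:one} to one member of each.
\end{proof}

\subsection{Probability for non-Gabidulin codes}

As in \cite{NHRR} we look at the minors of $X^{(s)}-X$. The following estimate applies to both of our models.

\begin{lemma}\label{lem:frob}
Let $\mathcal B\subseteq\F_q^{k\times(n-k)}$ be a subspace containing a matrix of rank $a$, and let $X\in\mathcal B_K$ be random. Then
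\[
\Pr\big(\rs[I_k\mid X]\text{ is not Frobenius-transversal}\big)\le\varepsilon:=4aQ^{-1/2}.
\]
\end{lemma}
\begin{proof}
Write $X=\sum x_iA_i$ for a basis $(A_i)$ of $\mathcal B$. Then $X^{(s)}-X=\sum y_iA_i$, where the $y_i=x_i^{q^s}-x_i$ are independent and uniform in a set of size $q^{m-\gcd(s,m)}$. Some $a\times a$ minor is a non-zero polynomial of degree $a$ in the $y_i$. By Lemma \ref{lem:SZ} it vanishes with probability at most $aq^{\gcd(s,m)-m}$. We have $\gcd(s,m)\le m/3$ unless $s=m/2$. So the sum over $0<s<m$ is at most $aQ^{-1/2}\big(1+(m-1)2^{-m/6}\big)$, and $(m-1)2^{-m/6}<3$ for all $m$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power, $1<k<n-1$ and $m\ge n$. Suppose that one of the following holds.
\begin{enumerate}
\item $\displaystyle q^m-1\ge\frac{12}{\max\{k,n-k\}}\binom nk_q$. This is the case whenever $m\ge k(n-k)-\log_q(n/90)$.
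\item $\gcd(n,k)\ge4$ and $m\ge k(n-k)-\gcd(n,k)+5$.
\end{enumerate}
Then $\F_{q^m}^n$ contains a $k$-dimensional linear MRD code that is Frobenius-transversal, and in particular not a generalized Gabidulin code.
\end{theorem}
\begin{proof}
1. If $m\ge N-\log_q(n/90)$, then $Q\ge45q^N/b$, and \eqref{eq:gauss} gives $Q-1\ge\frac{15}{16}Q>12B/b$, as stated.

Now assume $Q-1\ge12B/b$, that is, $\lambda\le b/12$. By Lemma \ref{lem:frob}, applied to the space of all matrices, it suffices to prove $P>\varepsilon$. Since $Q>12\cdot2^{ab}/b$ and $a2^{-ab/2}$ decreases for $a\ge2$, we have
\[
\varepsilon<2^{3-b}\sqrt{b/12}.
\]
The right-hand side is below $0.82$ for $b=2$, at most $1/2$ for $b=3,4$, and below $1/6$ for $b\ge5$. For $b\le10$ it is therefore smaller than $1-b/12$, which is at most $P$ by Proposition \ref{prop:rough}. For $b\ge11$, Theorem \ref{thm:poisson} gives
\[
e^\lambda(P-\varepsilon)\ge1-\Big(\frac{e^{13/12}}{12}\Big)^b-\Big(\frac b{12}+2\Big)^2e^{b/4}\,2^{3-b}-e^{b/12}\,2^{3-b}\sqrt{b/12}.
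\]
The three subtracted terms decrease for $b\ge11$, and at $b=11$ they are below $10^{-6}$, $0.53$ and $0.01$. Hence $P-\varepsilon>0.45\,e^{-\lambda}>0$.

2. Choose $X\in\A_K$ at random and put $c=m-N+h\ge5$. Since $g$ divides $m$, $h$ and $N$, it divides $c$, and so $g\le c$. From $4\le h\le a\le b$ we get $N\ge4a\ge4h$, hence
\[
m\ge3a+5\ge17,\qquad m-N/2\ge h+5 .
\]
Using \eqref{eq:gauss}, $1-q^{-h}\ge\frac{15}{16}$ and $(q-1)q^{-c}\le2^{-c}$, we obtain
\begin{align*}
\frac gQ\cdot\frac{q-1}{q^h-1}\,B&\le3.47\cdot\frac{16}{15}\,c\,2^{-c}<0.58,\\
\frac gQ\cdot4hq^{N/2}&\le4h^2\,2^{-h-5}\le0.125,\\
\varepsilon&\le4a\,2^{-(3a+5)/2}<0.05 .
\end{align*}
Moreover $Q/(Q-1)<1.001$. By Theorem \ref{thm:sym} and Lemma \ref{lem:frob}, the code $\C_X$ is both MRD and Frobenius-transversal with probability greater than $0.24$.
\end{proof}

For example, let $q=2$, $n=32$ and $k=16$. The bound of \cite{NHRR} needs $m>260$, and the bound $1-\lambda$ needs $m\ge258$. Theorem \ref{thm:main} covers every $m\ge245$. This includes the primes $251$ and $257$, for which the constructions of \cite{Sh,PRS} are not available.

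\section{Conclusion}\label{sec:con}

The probability that a random linear code is MRD follows the law $e^{-\lambda}$ for long codes, and a truncated exponential series for $m=k(n-k)$ and large $q$. The first of these estimates, and a random construction with a large automorphism group, give non-Gabidulin MRD codes over every base field from an extension degree that lies below $k(n-k)$ by an amount growing with $n$. The gain is logarithmic in $n$ in general, and linear in $n$ for every fixed rational rate $k/n$.

We have not changed the leading term $k(n-k)$, and for $q\ge3$ Sheekey's codes already provide non-Gabidulin examples for smaller $m$. It remains open whether, for $q=2$ and prime $m$, non-Gabidulin MRD codes exist when $m$ is a small fraction of $k(n-k)$.

\begin{thebibliography}{99}\small
\bibitem{ABC} R. Appuswamy, M. Bazzani, S. Congero, J. Connelly, M. Ekaireb, K. Zeger. Probability of super-regular matrices and MDS codes over finite fields. arXiv:2603.20983.
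\bibitem{ADKL} S. Asgarli, L. Duan, N. Kaplan, K.-W. Lai. A geometric approach to the density of rank-metric codes. arXiv:2609.21189.
\bibitem{BR} E. Byrne, A. Ravagnani. Partition-balanced families of codes and asymptotic enumeration in coding theory. arXiv:1805.02049.
\bibitem{CR} G. Cotardo, A. Ravagnani. Rank-metric lattices. arXiv:2206.09284.
\bibitem{CRZ} G. Cotardo, A. Ravagnani, F. Zullo. Whitney numbers of rank-metric lattices and code enumeration. arXiv:2412.13906.
\bibitem{De} P. Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.
\bibitem{En} A. Entin. Monodromy of hyperplane sections of curves and decomposition statistics over finite fields. \emph{Int. Math. Res. Not.} (2021).
\bibitem{Ga} E. M. Gabidulin. Theory of codes with maximum rank distance. \emph{Probl. Peredachi Inf.} 21 (1985), 3--16.
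\bibitem{GZ} P. Gaborit, G. Z\'emor. Asymptotic improvement of the Gilbert--Varshamov bound for linear codes. \emph{IEEE Trans. Inform. Theory} 54 (2008), 3865--3872.
\bibitem{GHRW} A. Gruica, A.-L. Horlemann, A. Ravagnani, N. Willenborg. Densities of codes of various linearity degrees in translation-invariant metric spaces. arXiv:2208.10573.
\bibitem{Ha} J. Harris. Galois groups of enumerative problems. \emph{Duke Math. J.} 46 (1979), 685--724.
\bibitem{HM} A.-L. Horlemann-Trautmann, K. Marshall. New criteria for MRD and Gabidulin codes and some rank-metric code constructions. arXiv:1507.08641.
\bibitem{KG} A. Kshevetskiy, E. Gabidulin. The new construction of rank codes. \emph{Proc. IEEE ISIT} (2005), 2105--2108.
\bibitem{LW} S. Lang, A. Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.} 76 (1954), 819--827.
\bibitem{LY} Y. Li, P. Yuan. Frobenius profiles of polynomial-multiple MRD codes. arXiv:2610.25722.
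\bibitem{NHRR} A. Neri, A.-L. Horlemann-Trautmann, T. Randrianarisoa, J. Rosenthal. On the genericity of maximum rank distance and Gabidulin codes. arXiv:1605.05972.
\bibitem{NPH} A. Neri, S. Puchinger, A.-L. Horlemann-Trautmann. Equivalence and characterizations of linear rank-metric codes based on invariants. arXiv:1911.13059.
\bibitem{PRS} S. Puchinger, J. Rosenkilde n\'e Nielsen, J. Sheekey. Further generalisations of twisted Gabidulin codes. arXiv:1703.08093.
\bibitem{Sc} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980), 701--717.
\bibitem{Sh} J. Sheekey. A new family of linear maximum rank distance codes. \emph{Adv. Math. Commun.} 10 (2016), 475--488.
\bibitem{SW} F. Sottile, J. White. Double transitivity of Galois groups in Schubert calculus of Grassmannians. arXiv:1312.5987.
\bibitem{Wh} H. Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.
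\end{thebibliography}

\end{document}
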